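\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\dis}{\mathsf{dis}}
\newcommand{\betau}{\beta_{\mathsf u}}
\newcommand{\betac}{\beta_{\mathsf c}}
\newcommand{\betas}{\beta_{\mathsf s}}
\newcommand{\thetar}{\theta_{\mathsf r}}
\newcommand{\ka}{k_{\mathsf a}}
\newcommand{\TV}{\textsc{tv}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Mean-field Potts and random-cluster dynamics from product initializations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
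\maketitle

\begin{abstract}
A Markov chain with a multimodal target can be exponentially slow from its worst initialization and still be fast from a well-chosen product measure. Blanca, Gheissari and Zhang determined which product measures have this property for two chains on the complete graph: the Chayes--Machta dynamics for the random-cluster model and the Glauber dynamics for the Potts model.

We give a short proof of both classifications that uses no earlier mixing-time result. In the metastable regime, it also identifies the limiting total-variation distance to stationarity at all times from the fast time scale up to $e^{cn}$. The fast and slow halves of each classification are read off from this formula.
\end{abstract}

\section{Introduction}

When a distribution has several modes separated by bottlenecks, a Markov chain sampler tends to stay in the first mode it finds. Whether it samples correctly then depends on its initialization, which must send it to each mode with the right probability. Product measures are the simplest initializations, and it is natural to ask which of them succeed.

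The Potts and random-cluster models on the complete graph are a basic test case. For $q>2$ their phase transition is discontinuous, and an ordered and a disordered phase are both locally stable on an interval of temperatures. Worst-case mixing is well understood: see \cite{CDLLPS,KL} for the Glauber dynamics and \cite{LNNP,GSV,BS,GLP} for the Swendsen--Wang and Chayes--Machta (CM) dynamics. Blanca, Gheissari and Zhang \cite{BGZ} found the sharp families of product initializations that avoid the exponential slowdown. Their argument couples the chains to one-dimensional processes on sets of regular configurations, and it builds on the mixing analyses of \cite{BS,Blanca,CDLLPS,GLP}.

In this paper we reprove their two main theorems. Apart from textbook probability, we use only standard facts about Erd\H{o}s--R\'enyi graphs and the limiting equilibrium weights of the phases.

\subsection{Main results}

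For real $q>2$ and $p=\beta/n$, the random-cluster measure $\mu$ gives a graph $X$ on $[n]$ probability proportional to $(\frac p{1-p})^{|X|}q^{k(X)}$. Here $|X|$ counts edges and $k(X)$ counts components. A step of the CM dynamics activates each component independently with probability $1/q$, and replaces the graph on the active vertices by an Erd\H{o}s--R\'enyi graph with edge probability $p$.

For integer $q\ge3$, the Potts measure on $[q]^n$ is $\pi(\sigma)\propto\exp(\frac\beta n\sum_{i<j}\mathbf 1\{\sigma_i=\sigma_j\})$. A step of the Glauber dynamics resamples the spin of a uniform vertex from its conditional law.

Both models are governed by the function
\[
H(\theta)=\log\frac{1+(q-1)\theta}{1-\theta}-\beta\theta,\qquad 0\le\theta<1.
\]
Let $\betau$ be the infimum of the $\beta$ for which $H$ takes a negative value, let $\betac=\frac{2(q-1)}{q-2}\log(q-1)$, and let $\betas=q$. Then $\betau<\betac<\betas$. For $\beta\in(\betau,\betas)$, $H$ has two positive zeros $\theta_*<\thetar$.

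Let $\alpha(\lambda)$ be the largest root of $1-x=e^{-\lambda x}$. Set $r=1-1/q$, and define $\lambda_*$ and $m_*$ by
\[
\alpha(\lambda_*)=\theta_*,\qquad m_*=1/q+r\theta_*.
\]
Write $w$ and $\hat w$ for the limiting weights of the ordered phase under $\mu$ and $\pi$ (Lemma~\ref{lem:eq}). They equal $0$ for $\beta<\betac$, lie in $(0,1)$ at $\betac$, and equal $1$ for $\beta>\betac$.

\begin{theorem}\label{thm:CM}
Let $q>2$ and $\beta\in(\betau,\betas)$. There are $C,c>0$ and a continuous increasing bijection $\Psi:\mathbb R\to(0,1)$ such that the CM dynamics started from $G(n,\lambda_0/n)$ satisfies
\begin{equation}\label{eq:main}
\|\Pr(X_t\in\cdot)-\mu\|_\TV=\big|\Psi\big(\sqrt n(\lambda_0-\lambda_*)\big)-w\big|+o(1),
\end{equation}
uniformly in $\lambda_0\in[0,n]$ and $C\log n\le t\le e^{cn}$. In particular, the distance is $o(1)$ after $C\log n$ steps if
\begin{enumerate}
\item $\beta<\betac$ and $\sqrt n(\lambda_0-\lambda_*)\to-\infty$;
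\item $\beta=\betac$ and $\sqrt n(\lambda_0-\lambda_*)\to c_*:=\Psi^{-1}(w)$; or
\item $\beta>\betac$ and $\sqrt n(\lambda_0-\lambda_*)\to+\infty$.
\end{enumerate}
If instead $\sqrt n(\lambda_0-\lambda_*)$ stays away from the indicated limit, then the distance is bounded away from zero for all $t\le e^{cn}$.
\end{theorem}

For $m_0\in[1/q,1]$, let $\hat\nu(m_0)$ be the following law. Choose a spin uniformly. Then give each vertex, independently, that spin with probability $m_0$ and each other spin with probability $\frac{1-m_0}{q-1}$. Let $F_\cN$ be the standard normal distribution function.

\begin{theorem}\label{thm:Potts}
Let $q\ge3$ and $\beta>\betau$. There are $C,c>0$ such that the Glauber dynamics started from $\hat\nu(m_0)$ satisfies the following.
\begin{enumerate}
\item If $\beta<\betas$, then uniformly in $m_0$ and $Cn\log n\le t\le e^{cn}$,
\[
\|\Pr(\sigma_t\in\cdot)-\pi\|_\TV=\big|F_\cN\big(\sqrt n(m_0-m_*)/\hat\sigma\big)-\hat w\big|+o(1),
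\]
where $\hat\sigma^2=m_*(1-m_*)(1+1/\nu)$ and $\nu=\beta m_*(1-m_*)/r-1>0$. Thus the classification in Theorem~\ref{thm:CM}, including its converse, holds with $m_0-m_*$, $\hat c_*=\hat\sigma F_\cN^{-1}(\hat w)$ and $Cn\log n$ in place of $\lambda_0-\lambda_*$, $c_*$ and $C\log n$.
\item If $\beta>\betas$, the distance at time $Cn\log n$ is $o(1)$, uniformly in $m_0\ge1/q$.
\item If $\beta=\betas$, the same holds uniformly in $m_0\ge m$, for every fixed $m>1/q$.
\end{enumerate}
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{BGZ}.

\begin{remark}
At $\beta=\betas$, Theorem 1.2 of \cite{BGZ} asserts that fast mixing holds for $m_0$ above some threshold plus $\omega(n^{-1/2})$. By item 3, any threshold larger than $1/q$ will do. The threshold $1/q$ itself will not: see Remark~\ref{rem:spinodal}.
\end{remark}

\subsection{Proof outlines}

We show that each chain settles in one of the phases with a computable probability, forgets its starting point within that phase, and stays there for an exponential time. As in \cite{BGZ}, the probability comes from a Gaussian approximation at the unstable fixed point. We need only weak convergence for a bounded number of steps (or sweeps). After that, one deterministic barrier (Lemma~\ref{lem:barrier}) carries either chain to a macroscopic distance from the fixed point.

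\subsubsection*{The CM dynamics}
We mark one component and call the others dust. A single product over the dust satisfies a closed recursion, and this shows that the noise in each step is sub-Gaussian at all times. That bound gives both the escape from the fixed point and the exponential trapping, which was first proved in \cite{GLP} by a bottleneck estimate.

Inside a phase we use the classical scheme of drift and minorization \cite{MT}. The minorization uses isolated vertices to equalize the numbers of active vertices in two copies of the chain. This idea is due to Blanca and Sinclair \cite{BS}; see \cite{LNNP,GSV} for related couplings. In our version, the amounts to be corrected depend only on when the initial components are first activated, so one variance bound controls all of them.

\subsubsection*{The Potts Glauber dynamics}
We use fluid and Gaussian limits in the manner of Kurtz \cite{Kurtz}. Gaps between spin proportions were used in \cite{BGZ} for $\beta>\betas$. We observe that, at every temperature, the smallest and largest gaps to the leading spin are a supersolution and a subsolution of one scalar equation. This replaces the separate control of the non-dominant spins and the classification of the $q$-dimensional fixed points.

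Near a stable fixed point, the chain contracts Hamming distance. Such local contraction was used by He and Lok \cite{HL}, following \cite{BD,KO}. Here it comes from a short computation that covers the metastable phases as well.

\section{Preliminaries}

Constants $C,c>0$ depend only on $\beta$ and $q$ unless indicated, and may change from line to line. Times are rounded to integers, and w.h.p.\ means with probability $1-o(1)$. We write $L_i(X)$ for the size of the $i$-th largest component of $X$, and $S(\sigma)$ for the vector of spin proportions.

Our initial and stationary laws are invariant under relabeling the vertices and, for the Potts model, the spins. The dynamics commute with these symmetries. The total-variation distance between invariant laws is unchanged by passing to orbits, so from now on $\|\cdot\|_\TV$ compares laws of orbits. In particular, it suffices to couple graphs up to isomorphism.

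Our constants will not depend on the sequence $\lambda_0(n)$ or $m_0(n)$. By passing to subsequences, we may therefore assume that $\sqrt n(\lambda_0-\lambda_*)$, or $\sqrt n(m_0-m_*)$, has a limit $z\in[-\infty,\infty]$.

\subsection{The equilibrium measures}

Let $s(\theta)=(\frac1q+r\theta,\frac{1-\theta}q,\dots,\frac{1-\theta}q)$, and let $\thetar$ be the largest zero of $H$.

\begin{lemma}[\cite{BGJ,LL} for $\mu$, and \cite{EW} for $\pi$]\label{lem:eq}
Let $\beta>\betau$. Under $\mu$, the law of $(L_1/n,L_2/n)$ converges to $(1-w)\delta_{(0,0)}+w\delta_{(\thetar,0)}$. Under $\pi$, the law of the decreasing rearrangement of $S(\sigma)$ converges to $(1-\hat w)\delta_{s(0)}+\hat w\delta_{s(\thetar)}$. Both weights are $0$ for $\beta<\betac$, in $(0,1)$ for $\beta=\betac$, and $1$ for $\beta>\betac$.
\end{lemma}

\begin{remark}
Theorem~\ref{thm:CM} also holds with the convention $p=1-e^{-\beta/n}$. Our dynamical estimates use only $np=\beta+O(1/n)$. The change of convention reweights $\mu$ by the bounded factor $\exp(-(\frac\beta2+o(1))|X|/n)$, and $|X|/n$ converges to a constant within each phase \cite{BGJ}. So only the value of $w\in(0,1)$ at $\betac$ is affected.
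\end{remark}

\subsection{Random graph preliminaries}

Consider $G(m,\lambda/m)$ with $m\to\infty$, where $\lambda$ may depend on $m$. For $\lambda>1$ we have $\lambda(1-\alpha)<1$, where $\alpha=\alpha(\lambda)$, and we set
\[
\sigma^2(\lambda)=\frac{\alpha(1-\alpha)}{(1-\lambda(1-\alpha))^2},\qquad
\chi(\lambda)=\frac{1-\alpha}{1-\lambda(1-\alpha)}.
\]
\begin{itemize}
\item[(G1)] Uniformly in $\lambda$, we have $L_1/m-\alpha(\lambda)\to0$ and $L_2/m\to0$ in probability \cite{JLR}.
\item[(G2)] For $\lambda$ in a compact subset of $(1,\infty)$, $\Pr(|L_1/m-\alpha(\lambda)|>y)\le Ce^{-cmy^2}$ for all $y>0$, with constants depending on the subset \cite{LNNP,BR17}. Also $(L_1-\alpha(\lambda)m)/(\sigma(\lambda)\sqrt m)\Rightarrow\cN(0,1)$ \cite{BR12}.
\item[(G3)] If $\lambda\to\lambda'<1$, then $L_1=O(\log m)$ w.h.p.\ and $\frac1m\sum_iL_i^2\to\frac1{1-\lambda'}$ in probability \cite{JLR,JL}. By duality, if $\lambda\to\lambda'\in(1,\infty)$, then $L_2=O(\log m)$ w.h.p.\ and $\frac1m\sum_{i\ge2}L_i^2\to\chi(\lambda')$ in probability.
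\end{itemize}

\subsection{The drift functions}

Let $\psi(a)=a\,\alpha(\beta a)$ and $\ka(x)=1/q+rx$. For the CM dynamics, where we always assume $\beta<q$, let $\phi=\psi\circ\ka$. For the Glauber dynamics, let $\phi$ be the time-one map of the equation
\[
\dot u=h(u):=\frac{1-e^{-\beta u}}{1+(q-1)e^{-\beta u}}-u.
\]
In both cases $\phi$ is a continuous nondecreasing map of $[0,1]$ to itself.

\begin{lemma}\label{lem:fixed}
If $\betau<\beta<q$, then $H$ has exactly two zeros $\theta_*<\thetar$ in $(0,1)$, and $H'(\theta_*)<0<H'(\thetar)$. If $\beta\ge q$, it has exactly one, with $H'(\thetar)>0$, and we put $\theta_*=0$.

For both maps, $0<\phi'(\thetar)<1$, and $\phi'(\theta_*)>1$ unless $\beta=q$. The iterates $\phi^k$ converge to $\thetar$ uniformly on compact subsets of $(\theta_*,1]$, and to $0$ uniformly on compact subsets of $[0,\theta_*)$.
\end{lemma}

\begin{proof}
We have $H'(\theta)=\frac q{(1+(q-1)\theta)(1-\theta)}-\beta$. By Rolle's theorem, $H$ has at most three zeros in $[0,1)$, counted with multiplicity. Moreover $H(0)=0$, $H'(0)=q-\beta$, $H''(0)<0$, $H(1^-)=\infty$, and $H$ takes a negative value. The claims about $H$ follow.

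On its supercritical range, $\psi$ has inverse $x/(1-e^{-\beta x})$. Each of $h(x)$ and $\ka(x)-\psi^{-1}(x)$ is a smooth positive multiple of
\[
1-x-(1+(q-1)x)e^{-\beta x}=(1-x)(1-e^{H(x)}).
\]
So for $x>0$, $\phi(x)-x$ has the sign of $-H(x)$, and its zeros are simple. Together with $h'(0)=\beta/q-1$ and the monotonicity of $\phi$, this gives the remaining claims.
\end{proof}

\subsection{Two lemmas common to both chains}

\begin{lemma}\label{lem:barrier}
Let $\beta\ne q$. There is $\gamma>1$ such that the following holds for all small $\delta>0$. Let $0<u\le\delta$ and $y_k=\min\{\gamma^ku,\delta\}$. If
\[
x_0\ge\theta_*+u\qquad\text{and}\qquad x_{k+1}\ge\phi(x_k)-(\gamma-1)y_k\quad\text{for }k<m,
\]
then $x_m\ge\theta_*+y_m$. When $\theta_*>0$, the mirror statement holds below $\theta_*$.
\end{lemma}

\begin{proof}
Choose $\gamma>1$ with $2\gamma-1<\phi'(\theta_*)$. For small $\delta$, we have $\phi(\theta_*+y)\ge\theta_*+(2\gamma-1)y$ on $[0,\delta]$. Since $\phi$ is monotone, $x_k\ge\theta_*+y_k$ implies $x_{k+1}\ge\theta_*+\gamma y_k\ge\theta_*+y_{k+1}$.
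\end{proof}

We always apply this with $\delta$ fixed and $u\sqrt n\to\infty$. Then $y_k=\delta$ for $k\ge C\log n$, and for every fixed $c>0$,
\begin{equation}\label{eq:sum}
\sum_{k<m}e^{-cny_k^2}\le o(1)+me^{-c\delta^2n}.
\end{equation}

\begin{lemma}\label{lem:wells}
Let $P$ be a transition kernel with stationary law $\mu$, and let $\nu_0$ be an initial law. Suppose there are disjoint sets $\cW^\ord\ni X^\ord$ and $\cW^\dis\ni X^\dis$, and times $T_0,T_1$, such that:
\begin{itemize}
\item[(i)] $\max_{X\in\cW^\circ}\|P^{T_1}(X,\cdot)-P^{T_1}(X^\circ,\cdot)\|_\TV\to0$ for $\circ\in\{\ord,\dis\}$;
\item[(ii)] $\min_{t\le e^{cn}}\|P^t(X^\ord,\cdot)-P^t(X^\dis,\cdot)\|_\TV\to1$;
\item[(iii)] the masses of $(\cW^\ord,\cW^\dis)$ tend to $(w,1-w)$ under $\mu$, and to $(w',1-w')$ under $\nu_0P^{T_0}$.
\end{itemize}
Then $\|\nu_0P^t-\mu\|_\TV=|w'-w|+o(1)$, uniformly in $T_0+T_1\le t\le e^{cn}$. If $w=w'=1$, only the hypotheses on $\cW^\ord$ are needed.
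\end{lemma}

\begin{proof}
For $s\ge T_1$, conditions (i) and (iii) give
\[
\nu_0P^{T_0+s}-\mu=(\nu_0P^{T_0}-\mu)P^s=(w'-w)\big(P^s(X^\ord,\cdot)-P^s(X^\dis,\cdot)\big)+o(1)
\]
in total variation, uniformly in $s$. Now use (ii).
\end{proof}

\section{The CM dynamics from product initializations}

In this section we verify the three hypotheses of Lemma~\ref{lem:wells} for the CM dynamics.

\subsection{Marking a component}

We allow a graph to carry one marked component $M$, and call all other components \emph{dust}. If $M$ is activated, the mark passes to the largest component of the resampled graph, with ties broken by least vertex. Otherwise the mark stays on $M$. An unmarked graph stays unmarked. The mark has no effect on the evolution of the graph. Put
\[
x_t=\frac{|M_t|}n\quad(x_t=0\text{ if there is no mark}),\qquad R_t=\sum_{\cC\text{ dust in }X_t}\frac{|\cC|^2}{n^2}.
\]

In step $t$, let $B_t$ be the indicator that the mark is activated, let $a_t$ be the fraction of active vertices, and let $G_t$ be the resampled graph. Set $k_t=B_1+\dots+B_t$. When there is a mark, the $B_t$ are i.i.d.\ $\mathrm{Ber}(1/q)$ and can be drawn in advance. Define the noise terms $\eta_t,\zeta_t$ by
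\[
a_t=B_tx_{t-1}+\frac{1-x_{t-1}}q+\eta_t,\qquad \zeta_t=B_t\,(x_t-\psi(a_t)).
\]
Given $X_{t-1}$ and $B_t$, the variable $\eta_t$ is a sum of independent centered terms, one for each dust component. By Hoeffding's inequality, conditionally on $X_{t-1}$ and $B_t$,
\begin{equation}\label{eq:eta}
\E\eta_t^2=\tfrac rqR_{t-1},\qquad \Pr(|\eta_t|>y)\le2e^{-2y^2/R_{t-1}}.
\end{equation}

Since $\phi(\theta_*)>0$, we can fix $\theta_0<\theta_*$ with $\beta\ka(\theta_0)>1$. A state is \emph{admissible} if it is unmarked or has $x\ge\theta_0$. A step is \emph{regular} if it starts from an admissible state and $|\eta_t|,|\zeta_t|\le\varepsilon$. We choose the constant $\varepsilon>0$ so small that the following hold.
\begin{itemize}
\item If $X_{t-1}$ is admissible, $B_t=1$ and $|\eta_t|\le\varepsilon$, then $\beta a_t\ge1+\varepsilon$. By (G2) and the smoothness of $\psi$, given such an active set,
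\begin{equation}\label{eq:zeta}
\Pr(|\zeta_t|>y)\le Ce^{-cny^2},\qquad |x_t-\phi(x_{t-1})|\le C|\eta_t|+|\zeta_t|.
\end{equation}
\item In a regular step, the number $N_t$ of active vertices that end up in dust satisfies $N_tp\le1-\varepsilon$. This is possible because $\beta/q<1$, and $\beta(a-\psi(a))<1$ whenever $\beta a>1$.
\end{itemize}

The next two lemmas give all the control of the dust that we need. Their proofs are in Section~\ref{sec:deferred}.

\begin{lemma}\label{lem:dust}
Condition on $X_{t-1}$, the active set and the vertex set of $M_t$, and suppose that these make step $t$ regular. There is a constant $s_0>0$ such that, for $u\in[0,1]$ and $|s|\le s_0$, the dust components created in this step satisfy
\[
\E\sum_\cC|\cC|^2\le Cn,\qquad \E\prod_\cC\big(1+u(\cosh(s|\cC|)-1)\big)\le e^{Cus^2n}.
\]
\end{lemma}

\begin{lemma}\label{lem:noise}
Let $R_0\le K/n$. Let $\mathcal E_t$ be the event that steps $1,\dots,t-1$ are regular and $X_{t-1}$ is admissible. There is $c_K>0$ such that, for all $t\ge1$ and $0<y\le\varepsilon$,
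\[
\Pr\big(\mathcal E_t,\ \max\{|\eta_t|,|\zeta_t|\}>y\ \big|\ (B_j)_{j\ge1}\big)\le Ce^{-c_Kny^2}.
\]
\end{lemma}

\subsection{Coalescing within a phase}

For a constant $\Lambda\ge1$ chosen below, define
\[
V^\ord=(x-\thetar)^2+\Lambda R\ \text{ on marked graphs},\qquad V^\dis=\Lambda R\ \text{ on unmarked graphs}.
\]
In this subsection, $V$ denotes either one, and $V_t=V(X_t)$. Our goal is the following.

\begin{proposition}\label{prop:coalesce}
There is $T_1=C\log n$ such that, for every sequence $\delta_n\to0$,
\[
\max_{V(X),V(Y)\le\delta_n}\|P^{T_1}(X,\cdot)-P^{T_1}(Y,\cdot)\|_\TV\to0.
\]
\end{proposition}

We begin with the drift of $V$.

\begin{lemma}\label{lem:drift}
There are $\Lambda\ge1$, $\delta_0>0$ and $\kappa<1$ such that $\E V_1\le\kappa V_0+C/n$ whenever $V_0\le\delta_0$.
\end{lemma}

\begin{proof}
For small $\delta_0$, the state $X_0$ is admissible. By \eqref{eq:eta} and \eqref{eq:zeta}, the step is irregular with probability at most $CR_0^2+Ce^{-cn}$. Each dust component survives with probability $r$, so Lemma~\ref{lem:dust} gives
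\[
\E R_1\le rR_0+CR_0^2+C/n.
\]
This suffices for $V^\dis$.

For $V^\ord$, fix $\kappa_0\in(\phi'(\thetar),1)$. If $B_1=0$, then $x_1=x_0$. If $B_1=1$, the step is regular and $\delta_0$ is small, then $|x_1-\thetar|\le\kappa_0|x_0-\thetar|+C|\eta_1|+|\zeta_1|$. Using $(\kappa_0a+b)^2\le\kappa_0a^2+b^2/(1-\kappa_0)$, we get
\[
\E(x_1-\thetar)^2\le(r+\kappa_0/q)(x_0-\thetar)^2+CR_0+C/n.
\]
Take $\Lambda$ large and then $\delta_0$ small.
\end{proof}

Until $V$ exceeds $\delta_0$, the process $V_t-Ct/n$ is a supermartingale. Optional stopping and iteration of Lemma~\ref{lem:drift} give, for $v\le\delta_0$,
\begin{equation}\label{eq:V}
\Pr\Big(\max_{t\le\log^2n}V_t>v\Big)\le\frac{V_0+Cn^{-1}\log^2n}v,\qquad
\E\Big[V_t;\ \max_{j<t}V_j\le\delta_0\Big]\le\kappa^tV_0+\frac Cn.
\end{equation}

We also need a supply of isolated vertices. There is a constant $\iota>0$ such that, if $V_0\le n^{-1}\log n$, then
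\begin{equation}\label{eq:iso}
\text{w.h.p.\ every $G_t$ with $1\le t\le\log^2n$ has at least $\iota n$ isolated vertices.}
\end{equation}
Indeed, by \eqref{eq:V}, w.h.p.\ $V_t\le n^{-1/2}$ at all these times. By \eqref{eq:eta}, w.h.p.\ all $a_t$ are then at least $(1-\thetar)/(2q)$. The number of isolated vertices of $G(m,p)$, for $m\le n$, has mean $m(1-p)^{m-1}$ and variance $O(n)$. Chebyshev's inequality and a union bound give \eqref{eq:iso}.

Let $T=2q\log n$ and $\ell=\sqrt{\log n}$. The next coupling succeeds with constant probability, and its outcome is essentially known after $\ell$ steps.

\begin{lemma}\label{lem:attempt}
Fix $K$. Suppose that $X_0$ and $Y_0$ each have $V\le K/n$ and at least $\iota n$ isolated vertices. There are a coupling, in which each chain is Markov for the joint filtration, and an event $E$ determined by the first $\ell$ steps, such that
\[
\Pr(E)\ge c_K>0\qquad\text{and}\qquad\Pr(E,\ X_T\not\cong Y_T)=o(1).
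\]
\end{lemma}

\begin{proof}
In each graph, call $\lceil\iota n\rceil$ of the isolated vertices \emph{fresh} and all other components \emph{old}. Components created later are fresh. The two old marked components, if present, use the same activation coins. All other old components use independent coins.

Let $O_t$ and $O'_t$ count the vertices of the two chains in old components that have not been activated by time $t$, and put $D_t=O_t-O'_t$. Since $O_0=O_0'$ and an old component survives $t$ steps with probability $r^t$,
\[
\E D_t=0,\qquad \E D_t^2\le2r^tn^2\big(V(X_0)+V(Y_0)\big)\le4Knr^t.
\]
Hence $d_t:=(|D_{t-1}|+|D_t|)/\sqrt n$ satisfies $\E d_t\le C\sqrt K\,r^{t/2}$.

We maintain an isomorphism between the fresh non-isolated parts of $X_t$ and $Y_t$. While it exists, the numbers $I_t,I_t'$ of fresh isolated vertices satisfy $I_t'-I_t=D_t$.

In step $t$, first toss the old coins, and toss common coins for the matched components. The two chains then activate equally many vertices exactly when the numbers $b,b'$ of activated fresh isolated vertices satisfy $b'-b=D_{t-1}-D_t$. Next toss the coins of the $|D_{t-1}|$ surplus fresh isolated vertices in the chain that has more. It remains to make two $\Bin(N,1/q)$ variables, with $N=\min\{I_{t-1},I'_{t-1}\}$, differ by a known integer of absolute value at most $d_t\sqrt n$. We couple them optimally for this purpose.

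If this succeeds, we use isomorphic resampled graphs, which preserves the isomorphism. At the first step $F$ at which it fails, we abandon the coupling and let the chains continue independently.

Suppose $N\ge\iota n$. The binomial law is unimodal with atoms of size $O(n^{-1/2})$, so step $t$ fails with probability at most $Cd_t$. If $d_t\le K'$, the de Moivre--Laplace theorem shows that it succeeds with probability at least $c(K')>0$. Together, these bounds give success probability at least $e^{-C'd_t}$ when $d_t\le K'$, where $C'$ depends on $K'$.

By \eqref{eq:iso}, w.h.p.\ $N\ge\iota n$ in every step up to $\min\{F,T\}$. Choose $K'$, depending on $K$, so that $\Pr(\sum_td_t\le K')\ge1/2$. The sequence $(d_t)$ depends only on the old coins. Conditioning on all of these coins gives
\[
\Pr(F>T)\ge\tfrac12e^{-C'K'}-o(1),\qquad \Pr(\ell<F\le T)\le C\sum_{t>\ell}\E d_t+o(1)=o(1).
\]
Finally, $O_T=O'_T=0$ with probability at least $1-2nr^T=1-o(1)$, and in that case $F>T$ implies $X_T\cong Y_T$. Take $E=\{F>\ell\}$.
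\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coalesce}]
Let $d(t)$ be the maximum of $\|P^t(X,\cdot)-P^t(Y,\cdot)\|_\TV$ over $X,Y$ with $V\le n^{-1}\log n$. By \eqref{eq:V}, a chain started with $V\le\delta_n$ is w.h.p.\ in this set at time $C\log n$. So it suffices to show that $d(T+\log n)\to0$.

Run two chains from such $X,Y$ independently for $\ell$ steps. Since $\kappa^\ell\log n\to0$, \eqref{eq:V} and \eqref{eq:iso} show that they then satisfy the hypotheses of Lemma~\ref{lem:attempt} with probability at least $1/2$, for a suitable constant $K$. In that case, continue with the coupling of the lemma. Otherwise, continue independently.

In either case, \eqref{eq:V} shows that w.h.p.\ both chains have $V\le n^{-1}\log n$ at time $2\ell$. Splitting according to whether $E$ occurred gives, uniformly in $t\ge T$,
\[
d(t+2\ell)\le(1-c_K/2)\,d(t)+o(1).
\]
For each fixed $J$ we have $2J\ell\le\log n$ eventually. Hence $\limsup_nd(T+\log n)\le(1-c_K/2)^J$, and we let $J\to\infty$.
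\end{proof}

\subsection{Leaving the unstable fixed point}

Given $\delta_n\to0$, let $\cW^\ord$ be the set of graphs that have a marking with $V^\ord\le\delta_n$. Let $\cW^\dis$ be the set of graphs that have $V^\dis\le\delta_n$ when left unmarked. We set $\Psi(-\infty)=0$ and $\Psi(\infty)=1$.

\begin{proposition}\label{prop:select}
There are $T_0=C\log n$ and a continuous increasing bijection $\Psi:\mathbb R\to(0,1)$ with the following property. If $X_0\sim G(n,\lambda_0/n)$ with $\sqrt n(\lambda_0-\lambda_*)\to z$, and $\delta_n\to0$ slowly enough, then
\[
\Pr(X_{T_0}\in\cW^\ord)\to\Psi(z),\qquad\Pr(X_{T_0}\in\cW^\dis)\to1-\Psi(z).
\]
\end{proposition}

We first apply the barrier. Fix a small $\delta$ as in Lemma~\ref{lem:barrier}, with $\theta_*-\delta>\theta_0$, and let $\tau=\min\{t:|x_t-\theta_*|\ge\delta\}$.

\begin{lemma}\label{lem:escape}
Let $X_0$ be marked, with $R_0\le K/n$ and $\sqrt n\,|x_0-\theta_*|\to\infty$. Then $R_\tau=o_P(1)$, and w.h.p.\ $\tau\le C\log n$ and $x_\tau$ lies on the same side of $\theta_*$ as $x_0$. If $x_0>\theta_*$, then w.h.p.\ also $x_t>\theta_*$ for all $t\le e^{c'n}$, where $c'>0$ depends on $K$.
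\end{lemma}

\begin{proof}
Take $u=\min\{|x_0-\theta_*|,\delta\}$ in Lemma~\ref{lem:barrier}, and condition on $(B_t)$. Apply Lemma~\ref{lem:noise} with $y=\varepsilon$ at steps with $B_t=0$, and with $y=c_0\,y_{k_{t-1}}$ at steps with $B_t=1$. The constant $c_0$ is chosen so that $c_0\delta\le\varepsilon$ and so that the error in \eqref{eq:zeta} is then at most $(\gamma-1)y_{k_{t-1}}$. By \eqref{eq:sum}, w.h.p.\ none of the exceptional events occurs up to time $e^{c'n}$.

On this event, argue by induction on $t$, using Lemma~\ref{lem:barrier} at the steps with $B_t=1$. If $x_0>\theta_*$, then every step up to $e^{c'n}$ is regular and $x_t\ge\theta_*+y_{k_t}$. If $x_0<\theta_*$, the states before $\tau$ are admissible, so up to time $\min\{\tau,e^{c'n}\}$ every step is regular and $x_t\le\theta_*-y_{k_t}$.

At time $t=C\log n$, w.h.p.\ $k_t\ge t/(2q)$. For large $C$ this gives $y_{k_t}=\delta$, and so $\tau\le t$. Each regular step adds at most $C/n$ to $R$ in expectation, by Lemma~\ref{lem:dust}. Hence $R_\tau=o_P(1)$.
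\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:select}]
Mark the largest component of $X_0$.

\smallskip\noindent\emph{Step 1: choosing a side.}
Suppose first that $z$ is finite. Let
\[
a_-=\frac{1-\theta_*}q,\qquad a_+=\ka(\theta_*)=\theta_*+a_-,\qquad\Gamma=\phi'(\theta_*)>1.
\]
Define bounded deterministic sequences by $\chi_0=\chi(\lambda_*)$ and
\[
\chi_t=r\chi_{t-1}+\frac{a_-}{1-\beta a_-},\qquad v_t=\psi'(a_+)^2\,\tfrac rq\,\chi_{t-1}+a_+\sigma^2(\beta a_+).
\]
Condition on $(B_t)$. Let $Z_0\sim\cN(\alpha'(\lambda_*)z,\sigma^2(\lambda_*))$. Put $Z_t=Z_{t-1}$ if $B_t=0$, and $Z_t=\Gamma Z_{t-1}+\cN(0,v_t)$ if $B_t=1$, with independent normal variables. We claim that for each fixed $t$, w.h.p.\ all dust components have size $O(\log n)$, and
\[
nR_t\to\chi_t\ \text{ in probability},\qquad\sqrt n(x_t-\theta_*)\Rightarrow Z_t.
\]

For $t=0$ this is (G2) and (G3). Assume it at time $t-1$. Given $X_{t-1}$, Lindeberg's theorem gives $\sqrt n\,\eta_t\Rightarrow\cN(0,\frac rq\chi_{t-1})$. The surviving dust contributes $r\chi_{t-1}+o_P(1)$ to $nR_t$, because the conditional variance of this contribution is $O(n^{-1}\log^2n)$.

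If $B_t=0$, then $a_t\to a_-$, and by (G3) the new dust contributes $a_-/(1-\beta a_-)+o_P(1)$. If $B_t=1$, then $a_t\to a_+$, and the new dust contributes $a_+\chi(\beta a_+)+o_P(1)$. These limits agree, since $a_+(1-\alpha(\beta a_+))=a_-$. In both cases the new dust components have size $O(\log n)$ w.h.p. When $B_t=1$, we also have
\[
x_t-\theta_*=\Gamma(x_{t-1}-\theta_*)+\psi'(a_+)\eta_t+\zeta_t+O_P(1/n),
\]
and $\sqrt n\,\zeta_t\Rightarrow\cN(0,a_+\sigma^2(\beta a_+))$ given the active set, by (G2). This proves the claim.

Almost surely, $k_t\to\infty$ and $\Gamma^{-k_t}Z_t$ converges to a variable $W$. Given $(B_t)$, it is normal with mean $\alpha'(\lambda_*)z$ and variance
\[
\Sigma^2=\sigma^2(\lambda_*)+\sum_{t\ge1}B_t\,\Gamma^{-2k_t}v_t\in(0,\infty).
\]
Thus $Z_t\to+\infty$ with probability
\[
\Psi(z):=\E\,F_\cN\big(\alpha'(\lambda_*)z/\Sigma\big),
\]
and $Z_t\to-\infty$ otherwise. Since $\alpha'(\lambda_*)>0$, $\Psi$ is a continuous increasing bijection onto $(0,1)$.

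Now let $t_n\to\infty$ slowly enough, with $t_n\le\log n$. Then $\sqrt n\,|x_{t_n}-\theta_*|\to\infty$ in probability, $\Pr(x_{t_n}>\theta_*)\to\Psi(z)$, and w.h.p.\ $R_{t_n}\le K/n$, where $K=1+\sup_t\chi_t$.

If $z=\pm\infty$, pass to a subsequence. If $\lambda_0\to\lambda_*$, then (G2) and (G3) give the same conclusion with $t_n=0$. If $\lambda_0$ stays away from $\lambda_*$, then by (G1) we may go directly to Step 3.

\smallskip\noindent\emph{Step 2: reaching a macroscopic distance.}
By Lemma~\ref{lem:escape}, w.h.p.\ within $C\log n$ further steps we reach a state on the same side of $\theta_*$, with $|x-\theta_*|\ge\delta$ and $R=o_P(1)$.

\smallskip\noindent\emph{Step 3: following the drift.}
Restart the clock at a state with $R_0=o_P(1)$ and with $x_0$ bounded away from $\theta_*$. Then $\eta_1=o_P(1)$ by \eqref{eq:eta}. By (G1) and $\beta/q<1$,
\[
x_1=\phi^{B_1}(x_0)+o_P(1),
\]
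and every new dust component has size $o_P(n)$. Hence $R_1=o_P(1)$. This holds for every $x_0$, including those for which the resampled graph is critical.

Therefore $x_t=\phi^{k_t}(x_0)+o_P(1)$ and $R_t=o_P(1)$ for each fixed $t$, and so also for some $t=t_n'\to\infty$ with $t_n'\le\log n$. By Lemma~\ref{lem:fixed}, at that time $V^\ord=o_P(1)$ if $x_0>\theta_*$. If $x_0<\theta_*$, then $x_t=o_P(1)$, and erasing the mark gives $V^\dis=o_P(1)$. By \eqref{eq:V}, these bounds persist until the deterministic time $T_0=C\log n$.
\end{proof}

\subsection{Staying in a phase for an exponential time}

Let $X^\dis$ be the empty graph, unmarked. Let $X^\ord$ consist of a marked clique on $\lceil\thetar n\rceil$ vertices together with isolated vertices. Both have $R\le1/n$.

\begin{lemma}\label{lem:trap}
W.h.p., for all $t\le e^{cn}$, the chain started from $X^\ord$ has $L_1>\theta_*n$ and the chain started from $X^\dis$ has $L_1<\theta_*n$.
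\end{lemma}

\begin{proof}
The first claim is part of Lemma~\ref{lem:escape}. Unmarked graphs are always admissible, so by Lemma~\ref{lem:noise}, w.h.p.\ the first $e^{cn}$ steps from $X^\dis$ are regular. By Lemma~\ref{lem:dust} with $u=1$, a regular step creates dust of size at least $\theta_*n$ with probability at most $2e^{Cs^2n-s\theta_*n}$. Choose $s>0$ small and take a union bound, decreasing $c$ if necessary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CM}}

Let $\delta_n\to0$ slowly enough. Hypothesis (i) of Lemma~\ref{lem:wells} is Proposition~\ref{prop:coalesce}, and (ii) follows from Lemma~\ref{lem:trap}. Hypothesis (iii), with $w'=\Psi(z)$, follows from Proposition~\ref{prop:select} and Lemma~\ref{lem:eq}; here we use that $R\le L_2/n$ when the largest component is marked. This proves \eqref{eq:main}.

Items 1--3 are exactly the cases in which $\Psi(z)=w$. The converse follows from \eqref{eq:main} at $t=e^{cn}$, because the distance to stationarity is nonincreasing in $t$. \qed

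\subsection{Deferred proofs: moments of the dust}\label{sec:deferred}

Write $f_u(k)=1+u(\cosh(sk)-1)$.

\begin{proof}[Proof of Lemma~\ref{lem:dust}]
If $B_t=0$, the new dust has the law of $G(N_t,p)$. If $B_t=1$, it has this law conditioned on the decreasing event that none of its components takes the mark from $M_t$.

Both functionals in the lemma increase when edges are added. For the product, this is because $u\le1$ gives
\[
f_u(j)f_u(k)\le1+u\big(\cosh(sj)\cosh(sk)-1\big)\le f_u(j+k).
\]
By Harris' inequality, we may therefore drop the conditioning.

Explore the components of $G(N_t,p)$ one at a time. There are at most $n$ of them. Given the earlier ones, the size of each is dominated by the total progeny $Q$ of a branching process with $\Bin(N_t,p)$ offspring. Since $N_tp\le1-\varepsilon$, we have $\Pr(Q>k)\le e^{-ck}$. Hence $\E Q^2\le C$, and $\E f_u(Q)\le1+Cus^2$ for $|s|\le s_0$. Both bounds follow.
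\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
All expectations are conditional on $(B_j)$. Let $\mathcal R_t$ be the event that the first $t$ steps are regular, and let
\[
\Pi_u(X)=\prod_{\cC\text{ dust in }X}f_u(|\cC|).
\]
Bound the factor from the new dust by Lemma~\ref{lem:dust}, and then average over the activation coins. A dust component survives with probability $r$, and $rf_u+1-r=f_{ru}$. Therefore
\[
\E[\Pi_u(X_t);\mathcal R_t]\le e^{Cus^2n}\,\E[\Pi_{ru}(X_{t-1});\mathcal R_{t-1}].
\]
Iterate from $u=1$, using $\sum_jr^j=q$ and $f_u(k)\le e^{s^2k^2/2}$. For every $t$, this gives
\[
\E[\Pi_1(X_t);\mathcal R_t]\le e^{(Cq+K/2)s^2n}.
\]

A centered variable $Y$ with $|Y|\le k$ satisfies $\E e^{sY}\le\cosh(sk)$. So $\E[e^{sn\eta_t}\mid X_{t-1}]\le\Pi_1(X_{t-1})$. Chernoff's bound, with $s$ a small multiple of $\pm y$, gives $\Pr(\mathcal R_{t-1},|\eta_t|>y)\le2e^{-c_Kny^2}$. On $\mathcal E_t\cap\{|\eta_t|\le\varepsilon\}$, the bound for $\zeta_t$ is \eqref{eq:zeta}.
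\end{proof}

\section{The Glauber dynamics for the Potts model}

This section uses only Lemmas~\ref{lem:eq} and~\ref{lem:fixed}--\ref{lem:wells}. We write $S_t=S(\sigma_t)$, and $\|\cdot\|$ for the $\ell^1$ norm. Since we work with orbits, we may assume that the initialization favors spin $1$.

\subsection{The flow of the proportions vector}

Let $g_i(s)=e^{\beta s_i}/\sum_je^{\beta s_j}$ for $s\in\mathbb R^q$. An updated vertex $v$ draws its new spin from $g(S_t-e_{\sigma_t(v)}/n)$, where $e_1,\dots,e_q$ are the unit vectors. Therefore
\begin{equation}\label{eq:step}
S_{t+1}=S_t+\tfrac1n(g(S_t)-S_t)+\xi_{t+1}+O(n^{-2}),
\end{equation}
where the $\xi_t$ are martingale differences of size $O(1/n)$. Let $\Phi_t$ be the flow of $\dot s=g(s)-s$. The maximal form of Azuma's inequality and Gronwall's lemma give, for fixed $A$, every start and all $y>0$,
\begin{equation}\label{eq:fluid}
\Pr\Big(\max_{t\le An}\|S_t-\Phi_{t/n}(S_0)\|>y\Big)\le C_Ae^{-c_Any^2}.
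\end{equation}

For $s$ in the simplex with ordered coordinates $s_{(1)}\ge\dots\ge s_{(q)}$, define the Lipschitz functions
\[
\underline u(s)=s_{(1)}-s_{(2)},\qquad\overline u(s)=s_{(1)}-s_{(q)}.
\]
Both equal $\theta$ at $s(\theta)$. The next lemma reduces the flow to one dimension.

\begin{lemma}\label{lem:compare}
For every $s$ in the simplex, $\underline u(\Phi_1s)\ge\phi(\underline u(s))$ and $\overline u(\Phi_1s)\le\phi(\overline u(s))$.
\end{lemma}

\begin{proof}
The hyperplanes $\{s_i=s_j\}$ are invariant, so the flow preserves the order of the coordinates. Assume $s_1\ge\dots\ge s_q$, and let $u_j=s_1-s_j$. Then
\[
\dot u_j=\frac{1-e^{-\beta u_j}}{1+\sum_{k\ge2}e^{-\beta u_k}}-u_j.
\]
Since $0\le u_2\le u_k\le u_q$ for $k\ge2$, we get $\dot u_2\ge h(u_2)$ and $\dot u_q\le h(u_q)$. The comparison principle for scalar equations finishes the proof.
\end{proof}

If $H(\theta)=0$, then $s^\circ=s(\theta)=(a,b,\dots,b)$ is a fixed point of $g$. The Jacobian of $g$ there is $J=\beta\Xi$, where $\Xi=\mathrm{diag}(s^\circ)-s^\circ(s^\circ)^{\top}$. For $i,j\ge2$,
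\begin{equation}\label{eq:J}
J(e_i-e_j)=\beta b\,(e_i-e_j),\qquad J(e_1-e_j)=\beta\big(ae_1-be_j-(a-b)s^\circ\big).
\end{equation}
The last vector has first coordinate $q\beta ab$, and its other coordinates are nonpositive and sum to $-q\beta ab$. Also $H'(\theta)=\frac1{qab}-\beta$, so
\begin{equation}\label{eq:sign}
1-q\beta ab\ \text{ has the sign of }H'(\theta).
\end{equation}

\subsection{Coalescing near a stable fixed point}

Let $s^\ord=s(\thetar)$ and, if $\beta<\betas$, let $s^\dis=s(0)$. Put $\cW^\circ=\{\sigma:\|S(\sigma)-s^\circ\|\le\rho\}$.

\begin{lemma}\label{lem:local}
For every small fixed $\rho>0$, the following hold uniformly over starting points in $\cW^\circ$. W.h.p.\ $\|S_t-s^\circ\|\le2\rho$ for all $t\le e^{cn}$. Moreover, two copies of the chain can be coupled to agree w.h.p.\ at time $Cn\log n$.
\end{lemma}

\begin{proof}
On the space of vectors with sum zero, the extreme points of the unit ball are the vectors $(e_i-e_j)/2$. By \eqref{eq:J}, $J$ has operator norm $\max\{\beta b,q\beta ab\}=q\beta ab$ on this space. This is less than $1$, by \eqref{eq:sign} and Lemma~\ref{lem:fixed}. Choose $\rho$ so that the corresponding norm of the Jacobian is at most some $\kappa<1$ throughout the ball of radius $3\rho$ about $s^\circ$ in $\mathbb R^q$.

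For $s$ in the simplex and in this ball, $\|\Phi_ts-s^\circ\|\le e^{-(1-\kappa)t}\|s-s^\circ\|$. By \eqref{eq:fluid}, except with exponentially small probability, a chain started in $\cW^\circ$ stays within $2\rho$ of $s^\circ$ for $n$ steps and ends them in $\cW^\circ$. A union bound over blocks of $n$ steps proves the first claim.

For the second, update the same vertex in both copies and couple the new spins optimally. Suppose that both copies are within $2\rho$ of $s^\circ$, at Hamming distance $d$. The two arguments of $g$ differ by a vector with sum zero and norm at most $2d/n$, so the new spins differ with probability at most $\kappa d/n$. The expected new distance is thus at most $(1-\frac{1-\kappa}n)d$. For $t\le e^{cn}$, the copies therefore disagree at time $t$ with probability at most $ne^{-(1-\kappa)t/n}+o(1)$.
\end{proof}

\subsection{Leaving the saddle point}

For $\beta>\betas$, recall that $\theta_*=0$, so that $m_*=1/q$, and set $\hat\Psi\equiv1$. For $\beta<\betas$, set $\hat\Psi(z)=F_\cN(z/\hat\sigma)$.

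\begin{lemma}\label{lem:side}
Let $\beta\ne\betas$ and $\sqrt n(m_0-m_*)\to z$. There are times $t_n\le n\log n$ and numbers $u_n\to0$ with $u_n\sqrt n\to\infty$ such that
\[
\Pr\big(\underline u(S_{t_n})\ge\theta_*+u_n\big)\to\hat\Psi(z),\qquad
\Pr\big(\overline u(S_{t_n})\le\theta_*-u_n\big)\to1-\hat\Psi(z).
\]
\end{lemma}

\begin{proof}
Both gaps of $S_0$ equal $\theta_*+(m_0-m_*)/r+O_P(n^{-1/2})$. So $t_n=0$ works when $z=\pm\infty$.

Let $z$ be finite, $s^\circ=s(\theta_*)$, and $\mathbf v=(1,-\frac1{q-1},\dots,-\frac1{q-1})$. By the multinomial central limit theorem, $\sqrt n(S_0-s^\circ)\Rightarrow Z_0\sim\cN(z\mathbf v,\Xi)$. By \eqref{eq:fluid}, $\max_{j\le tn}\|S_j-s^\circ\|=O_P(n^{-1/2})$ for fixed $t$. Linearizing \eqref{eq:step}, with $Q=I+(J-I)/n$, gives
\[
S_{tn}-s^\circ=Q^{tn}(S_0-s^\circ)+\sum_{j\le tn}Q^{tn-j}\xi_j+O_P(1/n).
\]
The old and new spins of an updated vertex are asymptotically independent, each with law $s^\circ$. So $n\xi_j$ has conditional covariance $2\Xi+o_P(1)$, uniformly in $j\le tn$. The martingale central limit theorem yields
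\[
\sqrt n(S_{tn}-s^\circ)\Rightarrow Z_t=e^{t(J-I)}Z_0+\int_0^te^{(t-y)(J-I)}\,d\mathbf B_y,
\]
where $\mathbf B$ is an independent Brownian motion with covariance $2\Xi$.

By \eqref{eq:J}, $J-I$ has eigenvalue $\nu=q\beta ab-1$ on $\mathbf v$, and $\nu>0$ by \eqref{eq:sign}. On the vectors with sum zero and first coordinate zero, it has eigenvalue $\beta b-1$.

If $\beta<\betas$, then $\beta b-1<0$. Hence $e^{-\nu t}Z_t\to W\mathbf v$ in probability, where $W$ is normal with mean $z$ and variance $\Xi_{11}(1+1/\nu)=\hat\sigma^2$. The deviations of both gaps from $\theta_*$, multiplied by $\sqrt n$, converge in law to $e^{\nu t}(W/r+o_P(1))$, where the error tends to zero as $t\to\infty$. Moreover $\Pr(W>0)=\hat\Psi(z)$.

If $\beta>\betas$, both eigenvalues equal $\nu$. Then $e^{-\nu t}Z_t$ converges to a $\cN(z\mathbf v,(1+1/\nu)\Xi)$ vector, whose coordinates are almost surely distinct. So the gap between the two largest coordinates of $Z_t$ tends to infinity.

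In both cases, let $t=t_n/n$ and $u_n\sqrt n$ tend to infinity slowly enough.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Potts}}

Let $\beta\ne\betas$, and start from the time $t_n$ of Lemma~\ref{lem:side}. On its first event, put $x_k=\underline u(S_{t_n+kn})$. By Lemma~\ref{lem:compare} and \eqref{eq:fluid}, conditionally on the past,
\[
\Pr\big(x_{k+1}<\phi(x_k)-y\big)\le Ce^{-cny^2}.
\]
By Lemma~\ref{lem:barrier} and \eqref{eq:sum}, w.h.p.\ $\underline u\ge\theta_*+\delta$ after $Cn\log n$ more steps. On the second event, the mirror argument gives $\overline u\le\theta_*-\delta$ at the same time.

If $\underline u(s)\ge\theta_*+\delta$, then Lemma~\ref{lem:compare} gives
\[
\phi^k(\theta_*+\delta)\le\underline u(\Phi_ks)\le\overline u(\Phi_ks)\le\phi^k(1).
\]
Both bounds tend to $\thetar$. So $\Phi_ks\to s^\ord$ up to a permutation of the spins, uniformly in $s$. If $\overline u(s)\le\theta_*-\delta$, then $\overline u(\Phi_ks)\le\phi^k(\theta_*-\delta)\to0$, so $\Phi_ks\to s^\dis$. By \eqref{eq:fluid}, after a further $O(n)$ steps the chain is w.h.p.\ in $\cW^\ord$ or $\cW^\dis$, respectively, up to a permutation of the spins.

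With Lemma~\ref{lem:eq}, this gives hypothesis (iii) of Lemma~\ref{lem:wells}, with $w'=\hat\Psi(z)$ and $T_0=Cn\log n$. Lemma~\ref{lem:local} gives (i). It also gives (ii) when $\beta<\betas$, provided $\rho$ is small enough that the balls of radius $2\rho$ about $s^\dis$ and the permutations of $s^\ord$ are disjoint. Items 1 and 2 follow.

If $\beta=\betas$ and $m_0\ge m>1/q$, then w.h.p.\ $\underline u(S_0)\ge\delta$ for some $\delta=\delta(m)>0$. The second paragraph of this proof then applies from time $0$, and item 3 follows in the same way. \qed

\begin{remark}\label{rem:spinodal}
At $\beta=\betas$ we have $\phi'(0)=1$, so $\phi(u)\le u+Cu^2$. Take $m_0=1/q+n^{-1/3}$. By Lemma~\ref{lem:compare} and \eqref{eq:fluid}, w.h.p.\ each of the first $\log^2n$ blocks of $n$ steps increases $\overline u$ by at most $C\overline u^2+n^{-1/2}\log n$. Hence $\overline u=O(n^{-1/3})$ at time $n\log^2n$, whereas $\overline u\to\thetar$ under $\pi$. So the chain does not mix in $O(n\log n)$ steps from this initialization.
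\end{remark}

\end{document}
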